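\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}\,}
\newcommand{\id}{\mathds{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\overline{\rho}}

\begin{document}

\title[Ruin Probabilities of Infinitely Divisible Processes]
{Ruin Probabilities and the Single Big Jump Principle for Ergodic Infinitely Divisible Processes}
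\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability $\psi(u)$ that a heavy-tailed infinitely divisible process with stationary ergodic increments and negative drift ever exceeds a high level $u$. Let $\psi_0(u)$ be the L\'evy measure of the set of paths which exceed this level. Under regularity conditions on the tails, and without any mixing or summability assumption, we give a necessary and sufficient condition for $\psi(u)\sim\psi_0(u)$ to hold for all drifts. The condition is met by every ergodic symmetric $\alpha$-stable sequence with $1<\alpha<2$, which settles the case left open by Mikosch and Samorodnitsky (2000). It can fail for skewed stable sequences, even for mixing ones. As an application we find the exact ruin asymptotics of positive supOU processes.
\end{abstract}
\subjclass[2020]{Primary: 60G70, 60E07; Secondary: 60G10, 60G52}
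\keywords{heavy tails, infinitely divisible process, L\'evy basis, long memory, ruin probability, stable process, supOU process}
\maketitle

\section{Introduction}\label{sec:intro}

An insurance company is ruined when its accumulated claims exceed the sum of its initial capital and its premium income. If $S_t$ denotes the centered total claim amount up to time $t$, $u$ the capital and $\mu>0$ the excess of the premium rate over the mean claim rate, this happens with probability
\begin{equation}\label{eqn:psi}
\psi(u,\mu)=P\Big(\sup_{t\ge0}\,(S_t-\mu t)>u\Big).
\end{equation}
The same quantity describes the overflow of a buffer with stationary input. In both applications the data often show heavy tails together with long memory, and one wants to know how these two features determine the decay of \eqref{eqn:psi} as $u\to\infty$.

For independent heavy-tailed claims the answer is the theorem of \cite{embrechts:veraverbeke:1982}, according to which ruin is caused by a single large claim. Versions for dependent claims are known for linear processes with summable coefficients and their relatives (cf.\ \cite{mikosch:samorodnitsky:2000b} and \cite{hult:samorodnitsky:2010}) and for time series under weak dependence conditions (cf.\ \cite{mikosch:wintenberger:2016}). Linear processes with long memory have been treated when their coefficients vary regularly, see \cite{barbe:mccormick:2011} for ruin and \cite{wang:samorodnitsky:2026} for large deviations of the partial sums. Each of these results is tied to a particular form of dependence.

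If $(S_t)$ is infinitely divisible, the single big jump principle can be formulated without reference to the dependence. Apart from a Gaussian component, the process is a compensated sum of random functions which form a Poisson process. Let $\psi_0(u,\mu)$ be the expected number of those functions which cross the line $u+\mu t$ on their own. The principle then says that
\begin{equation}\label{eqn:principle}
\psi(u,\mu)\sim\psi_0(u,\mu)\quad\mbox{as }u\to\infty .
\end{equation}
Mikosch and Samorodnitsky \cite{mikosch:samorodnitsky:2000a} investigated \eqref{eqn:principle} for stationary ergodic symmetric $\alpha$-stable claims with $1<\alpha<2$. They proved it when the scale parameter of $S_n$ is $O(n^\beta)$ for some $\beta<1$. Ergodicity only makes this scale $o(n)$, and the general case was left open. Particular classes of stable claims are analyzed further in \cite{alparslan:samorodnitsky:2007a} and \cite{alparslan:samorodnitsky:2007b}, and more general functionals of L\'evy and stable processes in \cite{braverman:mikosch:samorodnitsky:2002} and \cite{braverman:2004}. We are not aware of a proof of \eqref{eqn:principle} under ergodicity alone, or of a characterization of the processes for which it holds.

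In this paper we give such a characterization. It applies to ergodic infinitely divisible processes in discrete or continuous time for which $\psi_0$ satisfies two regularity conditions. For a process driven by a L\'evy basis whose L\'evy measure has continuous tails, regularly varying at zero and at infinity, these two conditions hold whatever the kernel function is. Our criterion involves only $\psi_0$ and the one-dimensional distributions of $(S_t)$. When it fails, $\psi$ and $\psi_0$ differ even on the logarithmic scale for small $\mu$. It is always satisfied in the symmetric stable case, where we also bound the relative error in \eqref{eqn:principle} uniformly in the time horizon. On the other hand, we construct a mixing skewed stable sequence which violates it.

Our method comes from the proof by Moser and Stelzer \cite{moser:stelzer:2013} that mixed moving average processes are functionally regularly varying on a compact interval. They split the L\'evy basis into bounded and large jumps, and estimate the large jumps pathwise. For the rest they observe that mere boundedness of the paths forces the supremum to have all exponential moments, by a lemma of \cite{braverman:samorodnitsky:1995}, so that no quantitative control of its oscillations is needed. This line of argument goes back to \cite{rosinski:samorodnitsky:1993}. We apply it to $S_t/(u+\mu t)$ on the whole half-line, with the ergodic theorem supplying the boundedness. Since this process changes with $u$, the exponential bound has to be uniform, and since we allow skewness it has to be one-sided. We derive such a bound from the concentration inequality of \cite{reynaud:2003}. Truncation at a variable level has been combined with concentration before, in \cite{houdre:marchal:2004} and \cite{breton:houdre:privault:2007}, to obtain deviation bounds for stable vectors.

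Section \ref{sec:prelim} fixes the notation and collects the inequalities that we need. In Section \ref{sec:main} we state and prove the criterion for a general family of infinitely divisible processes. Section \ref{sec:ruin} translates it to ruin probabilities and provides conditions which are easy to check. Stable processes are treated in Section \ref{sec:stable} and supOU processes in Section \ref{sec:supOU}. We close in Section \ref{sec:pp} by describing the point process of jumps given that ruin occurs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a countable set $T$ and $y\in\real^T$ we put
\[\|y\|:=\sup_{t\in T}|y_t|\quad\mbox{and}\quad\varphi(y):=\sup_{t\in T}y_t^+,\]
where $z^\pm=\max(\pm z,0)$. The functional $\varphi$ is subadditive and $\varphi(y)\le\|y\|$. Minimum and maximum are also written $\wedge$ and $\vee$. For positive functions, $f\sim g$ means that $f/g\to1$, and $f\asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$. Standard facts on regularly varying functions are taken from \cite{bingham:goldie:teugels:1987}, and those on infinitely divisible laws from \cite{sato:1999}.

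\subsection{Infinitely Divisible Processes}

Let $N$ be a Poisson random measure on a measurable space $E$ with $\sigma$-finite mean measure $\nu$, and let $\Nt=N-\nu$. If $\int(g^2\wedge|g|)\,d\nu<\infty$, then $\int g\,d\Nt$ exists as the $L^1$-limit of the integrals over sets of finite measure increasing to $E$. We consider processes
\begin{equation}\label{eqn:rep}
Y_t=G_t+\int_E g_t\,d\Nt,\qquad t\in T,
\end{equation}
where each $g_t$ is such a function and $G$ is a centered Gaussian process independent of $N$. Every centered infinitely divisible process on a countable set has this form in distribution (cf.\ \cite{maruyama:1970}). We call $g(e)=(g_t(e))_{t\in T}$ the \emph{jump} belonging to the point $e$ of $N$.

Three characteristics of $Y$ will be used. For $\lambda,b>0$ they are
\begin{equation}\label{eqn:char}
\begin{gathered}
m:=\ev\|Y\|,\qquad H(\lambda):=\nu\big(\varphi(g)>\lambda\big),\\
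w(b):=\sup_{t\in T}\bigg\{\frac{\var (G_t)}{b}+\int_E\Big(\frac{g_t^2}{b}\wedge|g_t|\Big)\,d\nu\bigg\}.
\end{gathered}
\end{equation}
Clearly $w(\theta b)\le w(b)/\theta$ for $\theta\in(0,1]$. For measurable $A\subseteq E$ we write $I(A)$ for the process $I_t(A)=\int_Ag_t\,d\Nt$. If $\nu(A)<\infty$ and $I'(A)$ is an independent copy of $I(A)$, then
\begin{equation}\label{eqn:symm}
I(A)-I'(A)\stackrel{d}{=}\sum_i\eps_i\,g(e_i),
\end{equation}
where the $e_i$ are the points of a Poisson random measure with mean measure $2\nu|_A$ and the $\eps_i$ are independent symmetric signs.

\begin{lemma}\label{lem:basic}
Let $Y$ be given by \eqref{eqn:rep} with $m<\infty$.
\begin{enumerate}
\item[(i)] $\ev\|G\|\le m$ and $\ev\|I(A)\|\le m$ for every measurable $A$.
\item[(ii)] If $\nu(A)\le1$, then $\int_A\|g\|\,d\nu\le8m$.
\item[(iii)] If $\lambda>0$ and $\lambda\ge4m$, then $H(\lambda)\le2m/\lambda$.
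\end{enumerate}
\end{lemma}

\begin{proof}
The three terms of $Y=G+I(A)+I(A^c)$ are independent and centered, so (i) follows from Jensen's inequality. Hence the expected norm of \eqref{eqn:symm} is at most $2m$. The event that the sum has exactly one term contributes $2e^{-2\nu(A)}\int_A\|g\|\,d\nu$ to this expectation, and (ii) follows since $e^2<8$.

For (iii) let $A\subseteq\{\varphi(g)>\lambda\}$ have finite measure. Given the points, the expected norm of the sum in \eqref{eqn:symm} is at least $\max_i\|g(e_i)\|$, again by Jensen's inequality. Therefore $\lambda(1-e^{-2\nu(A)})\le2m$. As $-\log(1-z)\le2z$ on $[0,1/2]$, this gives $\nu(A)\le2m/\lambda$. Now let $A$ increase to $\{\varphi(g)>\lambda\}$.
\end{proof}

We will also apply the Mecke formula (\cite{last:penrose:2018}, Theorem 4.1). It states that $\ev\int F(e,N)\,N(de)=\int\ev F(e,N+\delta_e)\,\nu(de)$ for measurable $F\ge0$, where $\delta_e$ is the Dirac measure at $e$.

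\subsection{Inequalities for Suprema}

In the next three results the index set $T$ is finite. The constants do not depend on its size.

\begin{theorem}[\cite{reynaud:2003}, Corollary 2]\label{thm:poisson}
There is an absolute constant $C_0$ with the following property. Let $\nu$ be finite, let $|f_t|\le b$ and $\int f_t^2\,d\nu\le v$ for all $t\in T$, and put $W=\max_t|\int f_t\,d\Nt|$. Then, for all $x>0$,
\[P\big(W>2\,\ev W+C_0(\sqrt{vx}+bx)\big)\le e^{-x}.\]
\end{theorem}

\begin{theorem}[\cite{boucheron:lugosi:massart:2013}, Theorem 5.8]\label{thm:gauss}
If $G$ is centered Gaussian and $\var(G_t)\le v$ for all $t\in T$, then $P(\|G\|>\ev\|G\|+\sqrt{2vx})\le e^{-x}$ for all $x>0$.
\end{theorem}

\begin{theorem}[\cite{ledoux:talagrand:1991}, Theorem 4.12]\label{thm:contraction}
Let $\tau:\real\to\real$ be $1$-Lipschitz with $\tau(0)=0$. Then, for real numbers $a_{it}$ and independent symmetric signs $\eps_1,\dots,\eps_n$,
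\[\ev\max_{t\in T}\Big|\sum_{i=1}^n\eps_i\tau(a_{it})\Big|\le2\,\ev\max_{t\in T}\Big|\sum_{i=1}^n\eps_ia_{it}\Big|.\]
\end{theorem}

\section{The Single Big Jump Principle}\label{sec:main}

Let $(Y^u)_{u\ge1}$ be a family of processes of the form \eqref{eqn:rep}. All ingredients, including the index set, may depend on $u$. We denote the characteristics \eqref{eqn:char} of $Y^u$ by $m_u$, $H_u$ and $w_u$, assume that $H_u(1)>0$, and put
\[q_u:=H_u(1)\quad\mbox{and}\quad L_u:=\log(1/q_u).\]
We impose the following conditions.
\begin{enumerate}
\item[(A1)] $m_u\to0$ as $u\to\infty$.
\item[(A2)] There are $K,r>0$ such that $H_u(\lambda)\le K\lambda^{-r}q_u$ for all sufficiently large $u$ and all $\lambda\in(0,1]$.
\item[(A3)] For every $\lambda\in(0,1]$,
\[\lim_{\eps\searrow0}\;\limsup_{u\to\infty}\;\frac{H_u(\lambda-\eps)-H_u(\lambda+\eps)}{q_u}=0.\]
\end{enumerate}
Condition (A1) is a law of large numbers with no rate. By Lemma \ref{lem:basic}(iii) it implies $q_u\to0$, and thus $L_u\to\infty$. Conditions (A2) and (A3) are the analogues of dominated and consistent variation of a tail. For instance, they hold if $H_u(\lambda)=\lambda^{-\alpha}q_u$. We can now state the main theorem.

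\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A3)} the following statements, in which $u\to\infty$, are equivalent.
\begin{enumerate}
\item[(i)] $P(\sup_tY^u_t>\lambda)\sim H_u(\lambda)$ for every $\lambda\in(0,1]$.
\item[(ii)] $\sup_tP(Y^u_t>\lambda)=O(q_u)$ for every $\lambda\in(0,1]$.
\item[(iii)] $w_u(1/L_u)\to0$.
\end{enumerate}
If they fail, then for every $\delta\in(0,1)$ there is $\lambda\in(0,1]$ such that
\begin{equation}\label{eqn:failure}
\sup_tP(Y_t^u>\lambda)\ge H_u(\lambda)^\delta
\end{equation}
along a sequence $u\to\infty$.
\end{theorem}

\begin{remark}
In (ii) and (iii) the supremum over $t$ stands outside the probability and the integral. Thus the size of the index set and the dependence between the coordinates cannot destroy the principle once (A1)--(A3) hold. It fails only if a single coordinate is too likely to become large without a big jump.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

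We first work with one process $Y$ of the form \eqref{eqn:rep} with $m<\infty$. Let $b>0$ satisfy $H(b)\le1$ and put $B=\{\varphi(g)>b\}$. Then $Y=Y^{(1)}+Y^{(2)}$ with the independent processes
\begin{equation}\label{eqn:split}
Y^{(1)}=G+I(B^c)-\int_Bg\,d\nu\quad\mbox{and}\quad Y^{(2)}=\int_Bg\,dN.
\end{equation}
The second one is a sum of $N(B)$ jumps, and $N(B)$ is Poisson distributed with mean $H(b)$. The jumps of the first one are bounded above by $b$, but they need not be bounded below. We begin with an exponential estimate for this part.

\begin{proposition}\label{prop:small}
There is an absolute constant $C\ge1$ such that, for all $x>0$,
\[P\Big(\varphi\big(Y^{(1)}\big)>C\big(m+w(b)+bx\big)\Big)\le2e^{-x}.\]
\end{proposition}

\begin{proof}
Keeping $B$ fixed, we may restrict all suprema to a finite subset of $T$, because the general case follows by monotone convergence. Let $A\subseteq B^c$ have finite measure. With $\tau(y)=y\vee(-b)$ define $f_t=\tau(g_t)\id_A$. Since $g_t\le b$ on $A$, we have $|f_t|\le b\wedge|g_t|$, and therefore $\int f_t^2\,d\nu\le b\,w(b)$. On $A$ we also have $0\le f_t-g_t\le|g_t|\id_{\{|g_t|>b\}}$. Consequently,
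\begin{equation}\label{eqn:onesided}
I_t(A)=\int f_t\,d\Nt-\int_A(f_t-g_t)\,dN+\int_A(f_t-g_t)\,d\nu\le\int f_t\,d\Nt+w(b).
\end{equation}
Put $W=\max_t|\int f_t\,d\Nt|$. Symmetrization as in \eqref{eqn:symm}, Theorem \ref{thm:contraction} applied conditionally on the points, and Lemma \ref{lem:basic}(i) yield
\[\ev W\le\ev\max_t\Big|\sum_i\eps_i\tau(g_t(e_i))\Big|\le2\,\ev\|I(A)-I'(A)\|\le4m.\]
Thus \eqref{eqn:onesided} and Theorem \ref{thm:poisson} give
\[P\Big(\max_tI_t(A)>8m+w(b)+C_0\big(\sqrt{b\,w(b)x}+bx\big)\Big)\le e^{-x}.\]
As $A$ increases to $B^c$, the maximum converges in probability to $\max_tI_t(B^c)$. The inequality defining the event is strict, so the bound carries over to $A=B^c$.

Next, $\var(G_t)\le b\,w(b)$. By Theorem \ref{thm:gauss} and Lemma \ref{lem:basic}(i), $\|G\|\le m+\sqrt{2b\,w(b)x}$ outside an event of probability at most $e^{-x}$. Finally, $\|\int_Bg\,d\nu\|\le8m$ by Lemma \ref{lem:basic}(ii). We add the three bounds and use $\sqrt{b\,w(b)x}\le w(b)+bx$.
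\end{proof}

The process $Y^{(2)}$ is handled pathwise. This leads to two non-asymptotic inequalities.

\begin{proposition}\label{prop:bounds}
Let $\lambda>0$ and let $C$ be the constant of Proposition \ref{prop:small}.
\begin{enumerate}
\item[(i)] If $H(\lambda)\le1$, then
\[P\big(\varphi(Y)>\lambda,\;N(\varphi(g)>\lambda)=1\big)\ge\ev H\big(\lambda+\|Y\|\big)-H(\lambda)^2.\]
\item[(ii)] If $b\in(0,\lambda/4]$ and $x>0$ satisfy $H(b)\le1$ and $C(m+w(b)+bx)\le\lambda/2$, then
\[P\big(\varphi(Y)>\lambda\big)\le\ev H\Big(\big(\lambda-\|Y\|\big)\vee\frac\lambda4\Big)+H(b)^3+2e^{-x}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) we use \eqref{eqn:split} with $b=\lambda$. If $N$ has exactly one point $e$ in $B$, then $\varphi(Y)\ge\varphi(g(e))-\|Y^{(1)}\|$. By independence, the probability in (i) is therefore at least
\[e^{-H(\lambda)}\,\ev H\big(\lambda+\|Y^{(1)}\|\big)=\ev\Big(H\big(\lambda+\|Y\|\big)\id_{\{N(B)=0\}}\Big),\]
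where we used that $Y=Y^{(1)}$ on $\{N(B)=0\}$. Removing the indicator increases the right hand side by at most $H(\lambda)P(N(B)\ge1)\le H(\lambda)^2$.

For (ii) we use \eqref{eqn:split} with the given $b$. We have $P(N(B)\ge3)\le H(b)^3$, and Proposition \ref{prop:small} gives $P(\varphi(Y^{(1)})>\lambda/2)\le2e^{-x}$. Suppose that neither of these events occurs and that $\varphi(Y)>\lambda$. Then $\varphi(Y^{(2)})>\lambda/2$ and $Y^{(2)}$ consists of at most two jumps, so $N$ has a point in $B'=\{\varphi(g)>\lambda/4\}\subseteq B$. Adding a point $e\in B$ to $N$ changes $Y$ into $Y+g(e)$. Hence the Mecke formula shows that
\begin{align*}
P\big(\varphi(Y)>\lambda,\;N(B')\ge1\big)&\le\ev\big(N(B')\id_{\{\varphi(Y)>\lambda\}}\big)=\int_{B'}P\big(\varphi(Y+g(e))>\lambda\big)\,\nu(de)\\
&\le\int_{B'}P\big(\varphi(g(e))>\lambda-\|Y\|\big)\,\nu(de).
\end{align*}
By Fubini's theorem the last integral is the first term on the right hand side of (ii).
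\end{proof}

We return to the family $(Y^u)$ and drop the index $u$ from the notation. Note that $q\le H(\lambda)\le K\lambda^{-r}q$ for $\lambda\in(0,1]$ and large $u$. In particular, statement (i) of Theorem \ref{thm:main} implies statement (ii).

\medskip
\emph{Statement \textup{(iii)} implies \textup{(i)}.} Fix $\lambda\in(0,1]$ and choose
\[\theta=\frac{\lambda}{8C},\qquad b=\frac\theta L,\qquad x=2L.\]
Then $b\to0$, and by (A1) and (iii),
\[C\big(m+w(b)+bx\big)\le C\big(m+w(1/L)/\theta\big)+\lambda/4\to\lambda/4.\]
By (A2) we have $H(b)\le K(L/\theta)^rq$, so that $H(b)\to0$ and $H(b)^3=o(q)$. Also $e^{-x}=q^2$. Hence both parts of Proposition \ref{prop:bounds} apply for large $u$. For $\eps\in(0,\lambda/2)$ we have $P(\|Y\|>\eps)\le m/\eps\to0$, and we obtain
\begin{align}
P\big(\varphi(Y)>\lambda\big)&\le H(\lambda-\eps)+H(\lambda/4)\,m/\eps+o(q)=H(\lambda-\eps)+o(q),\notag\\
P\big(\varphi(Y)>\lambda\big)&\ge P\big(\varphi(Y)>\lambda,\;N(\varphi(g)>\lambda)=1\big)\ge H(\lambda+\eps)-o(q).\label{eqn:lower}
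\end{align}
Letting $u\to\infty$ and then $\eps\searrow0$, we deduce from (A3) that $P(\varphi(Y)>\lambda)=H(\lambda)+o(q)$. This is (i).

\medskip
\emph{If \textup{(iii)} fails, then \eqref{eqn:failure} holds.} There are $c>0$, a sequence $u\to\infty$ and indices $t=t_u$ such that
\[L\var(G_t)+\int_E\big(Lg_t^2\wedge|g_t|\big)\,d\nu\ge c.\]
All statements below refer to large $u$ in this sequence. We use \eqref{eqn:split} with $b=1/L$, which is possible since $H(b)\le KL^rq\to0$. By Lemma \ref{lem:basic}(ii) the set $B$ contributes at most $8m$ to the integral, and so
\begin{equation}\label{eqn:wlower}
L\var(G_t)+\int_{B^c}\big(Lg_t^2\wedge|g_t|\big)\,d\nu\ge c/2.
\end{equation}
The jumps of $Z=G_t+I_t(B^c)$ are bounded above by $1/L$. Hence (\cite{sato:1999}, Theorem 25.17)
\[\Phi(s):=\log\ev e^{sZ}=\frac{s^2}2\var(G_t)+\int_{B^c}\big(e^{sg_t}-1-sg_t\big)\,d\nu\]
is finite and continuous on $[0,\infty)$. For $y\le1$ we have
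\[e^y-1-y\ge\tfrac13\big(y^2\wedge|y|\big)\quad\mbox{and}\quad(e^y-1)^2\le3\big(y^2\wedge|y|\big),\]
as one checks separately on $(-\infty,-1]$, $[-1,0]$ and $[0,1]$. The first inequality and \eqref{eqn:wlower} give $\Phi(L)\ge cL/6$. Both inequalities together give, for $0\le s\le L$,
\[\Phi(2s)-2\Phi(s)=s^2\var(G_t)+\int_{B^c}\big(e^{sg_t}-1\big)^2\,d\nu\le9\,\Phi(s).\]
Let $\theta=(c/6)\wedge(\delta/10)$ and choose $s\in(0,L]$ with $\Phi(s)=\theta L$. The Paley--Zygmund inequality yields
\[P\big(e^{sZ}>\tfrac12e^{\Phi(s)}\big)\ge\tfrac14e^{2\Phi(s)-\Phi(2s)}\ge\tfrac14q^{9\theta}.\]
On this event $Z>(\theta L-\log2)/s\ge\theta-(\log2)/L$. The event $\{N(B)=0\}$ is independent of $Z$ and has probability at least $1/2$, and on it $Y_t=Z-\int_Bg_t\,d\nu\ge Z-8m$. With $\lambda=\theta/2$ we conclude that
\[P(Y_t>\lambda)\ge\tfrac18q^{9\delta/10}\ge\big(K\lambda^{-r}q\big)^\delta\ge H(\lambda)^\delta,\]
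which is \eqref{eqn:failure}. Since $H(\lambda)^\delta/q\ge q^{\delta-1}\to\infty$, statement (ii) fails as well. Thus (ii) implies (iii), and Theorem \ref{thm:main} is proved.\hfill$\Box$

\section{Ruin Probabilities}\label{sec:ruin}

Let $(S_t)$ be a centered infinitely divisible process with stationary increments and $S_0=0$. Time is either discrete, and then we set $T=\nat$, or continuous, and then we assume c\`adl\`ag paths and let $T$ be the set of positive rationals. We write
\begin{equation}\label{eqn:S}
S_t=G_t+\int_Eh_t\,d\Nt,\qquad t\in T,
\end{equation}
as in \eqref{eqn:rep}, and we make the following assumption.
\begin{enumerate}
\item[(S)] The sequence $(S_n-S_{n-1})_{n\in\nat}$ is ergodic, and $\ev\sup_{t\le1}|S_t|^p<\infty$ for some $p>1$.
\end{enumerate}
The single jump approximation of the ruin probability \eqref{eqn:psi} is
\[\psi_0(u,\mu):=\nu\Big(\sup_{t\in T}\,(h_t-\mu t)>u\Big).\]

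\begin{theorem}\label{thm:ruin}
Assume \textup{(S)} and let $\mu>0$. Suppose that $\psi_0(u,\mu)>0$ for all $u$ and that the functions $H_u(\lambda)=\psi_0(\lambda u,\lambda\mu)$ satisfy \textup{(A2)} and \textup{(A3)}. Put $L_u=-\log\psi_0(u,\mu)$. Then
\[\psi(u,\mu')\sim\psi_0(u,\mu')\quad\mbox{as }u\to\infty,\mbox{ for every }\mu'\in(0,\mu],\]
if and only if
\begin{equation}\label{eqn:criterion}
\lim_{u\to\infty}\;\sup_{t\in T}\bigg\{\frac{L_u\var(G_t)}{(u+\mu t)^2}+\int_E\bigg(\frac{L_uh_t^2}{(u+\mu t)^2}\wedge\frac{|h_t|}{u+\mu t}\bigg)\,d\nu\bigg\}=0.
\end{equation}
If \eqref{eqn:criterion} fails, then for every $\delta\in(0,1)$ there is $\mu'\in(0,\mu]$ such that $\psi(u,\mu')\ge\psi_0(u,\mu')^\delta$ along a sequence $u\to\infty$.
\end{theorem}

\begin{proof}
Define $Y^u_t=S_t/(u+\mu t)$. Then $P(\sup_tY_t^u>\lambda)=\psi(\lambda u,\lambda\mu)$, the function $H_u$ of this process is the one in the statement, and the supremum in \eqref{eqn:criterion} is $w_u(1/L_u)$. The assertions follow from Theorem \ref{thm:main} with $\mu'=\lambda\mu$ once (A1) is verified.

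The variables $M_n=\sup_{n\le t\le n+1}|S_t-S_n|$ are identically distributed and belong to $L^p$. Hence $\sum_n(M_n/(n+1))^p$ has finite expectation. It follows that $M_n/(n+1)\to0$ almost surely and that $\sup_nM_n/(n+1)\in L^p$. By Birkhoff's theorem $S_n/n\to0$ almost surely, and by the maximal ergodic inequality $\sup_n|S_n|/n\in L^p$. Therefore $\|Y^1\|$ is integrable, the paths of $S$ are locally bounded, and $S_t/t\to0$ almost surely. The last two facts imply that $\|Y^u\|$ decreases to $0$ almost surely, and dominated convergence gives (A1).
\end{proof}

Next we show that (A2) and (A3) can be ensured by a condition on the driving noise alone. Suppose that the non-Gaussian part of $S_t$ is $\int_Vk_t\,d\Lambda$, where $\Lambda$ is a centered pure jump L\'evy basis on a measurable space $V$ with L\'evy measure $\rho$ and $\sigma$-finite control measure $\chi$. In the notation of \eqref{eqn:S} this means
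\begin{equation}\label{eqn:driven}
E=\real\times V,\qquad\nu=\rho\times\chi,\qquad h_t(x,v)=x\,k_t(v).
\end{equation}
Partial sums of mixed moving averages have this form, and so have partial sums of processes generated by any other measure preserving map of $V$. The condition on the noise reads as follows.
\begin{enumerate}
\item[(R)] Each of the two functions $z\mapsto\rho(\{x:\pm x>z\})$, $z>0$, either vanishes identically or is continuous and regularly varying both at $0$ and at $\infty$.
\end{enumerate}
A finite positive limit at $0$ is a special case of regular variation, so compound Poisson noise is included.

\begin{lemma}\label{lem:regular}
Assume \eqref{eqn:driven}, \textup{(R)} and that $\nu(h_t>0)>0$ for some $t$. Then, for every $\mu>0$, the functions $H_u(\lambda)=\psi_0(\lambda u,\lambda\mu)$ satisfy \textup{(A2)} and \textup{(A3)}. Moreover, $\psi_0(u,\mu)\ge cu^{-r}$ for some $c,r>0$ and all $u\ge1$.
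\end{lemma}

\begin{proof}
Let $F$ be positive, continuous and nonincreasing on $(0,\infty)$, and regularly varying at both ends. We claim that
\begin{equation}\label{eqn:dilationF}
\sup_{z>0}F(z/\kappa)/F(z)\to1\quad\mbox{as }\kappa\searrow1.
\end{equation}
Given $\eps>0$, regular variation provides $\kappa_0>1$ such that the ratio for $\kappa=\kappa_0$ is below $1+\eps$ outside a compact subset of $(0,\infty)$. By monotonicity the same is true for all $\kappa\in(1,\kappa_0]$. On the compact set the ratio tends to $1$ uniformly by continuity, and \eqref{eqn:dilationF} follows.

With $a_\pm(v)=\sup_tk_t^\pm(v)/(u+\mu t)$ we have
\[H_u(\lambda)=\int_V\Big(\rho\big(x>\lambda/a_+(v)\big)+\rho\big(-x>\lambda/a_-(v)\big)\Big)\,\chi(dv).\]
Thus \eqref{eqn:dilationF} gives a function $c(\kappa)$, with $c(\kappa)\to1$ as $\kappa\searrow1$, such that
\begin{equation}\label{eqn:dilation}
H_u(\lambda/\kappa)\le c(\kappa)H_u(\lambda)\quad\mbox{for all }u\ge1\mbox{ and }\lambda>0.
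\end{equation}
Iterating \eqref{eqn:dilation} for one fixed $\kappa$ we find $K,r>0$ with $H_u(\lambda')\le K(\lambda/\lambda')^rH_u(\lambda)$ whenever $0<\lambda'\le\lambda$. This contains (A2), and then (A3) follows from \eqref{eqn:dilation}. By assumption $H_1(\lambda')>0$ for small $\lambda'$, whence $H_1(1)>0$. Finally, $\psi_0(u,\mu)\ge\psi_0(u,u\mu)=H_1(u)\ge K^{-1}u^{-r}H_1(1)$ for $u\ge1$.
\end{proof}

We now give two sufficient conditions for \eqref{eqn:criterion}. The first one places no restriction on the length of the memory.

\begin{proposition}\label{prop:sufficient}
Under the assumptions of Theorem \ref{thm:ruin}, each of the following conditions implies \eqref{eqn:criterion}.
\begin{enumerate}
\item[(i)] $G=0$, there is $K'$ with $\nu(h_t<-z)\le K'\nu(h_t>z)$ for all $t\in T$ and $z>0$, and for some $\delta\in(0,1/2)$,
\begin{equation}\label{eqn:moment}
\sup_{t\in T,\,t\le1}\int_E\big(|h_t|^{2-\delta}\wedge|h_t|^{1+\delta}\big)\,d\nu<\infty.
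\end{equation}
\item[(ii)] \textup{(S)} holds with $p=2$, $\var(S_t)=o(t^2/\log t)$ as $t\to\infty$, and $L_u=O(\log u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) consider the convex function $\Psi(y)=\int_0^{|y|}(z^{1-\delta}\wedge z^\delta)\,dz$. It lies between two constant multiples of $|y|^{2-\delta}\wedge|y|^{1+\delta}$. Let $t\in T$ and $n=\lceil t\rceil$. Then $S_t$ is a sum of $n$ increments over intervals of length at most $1$. By stationarity, an increment over an interval of length $s$ has the same L\'evy measure as $S_s$. Convexity and \eqref{eqn:moment} therefore show that $\int\Psi(h_t/n)\,d\nu$ is bounded in $t$. Since $n/(u+\mu t)\le1\vee\mu^{-1}$ for $u\ge1$, the functions $g_t=h_t/(u+\mu t)$ satisfy
\[M:=\sup_{u\ge1,\;t\in T}\int_E\big(|g_t|^{2-\delta}\wedge|g_t|^{1+\delta}\big)\,d\nu<\infty.\]
For $a\in(0,1)$ we split $E$ according to $|g_t|\le a$, $a<|g_t|\le1/a$ and $|g_t|>1/a$. This gives
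\[\int_E\big(L_ug_t^2\wedge|g_t|\big)\,d\nu\le L_uMa^\delta+a^{-1}\nu(|g_t|>a)+Ma^\delta.\]
By the balance assumption and (A2), $\nu(|g_t|>a)\le(1+K')H_u(a)\le(1+K')Ka^{-r}q_u$. We choose $a=q_u^{1/(r+2)}$ and obtain $w_u(1/L_u)=O\big(L_uq_u^{\delta/(r+2)}\big)$, which tends to $0$.

For (ii) note that $w_u(1/L_u)\le L_u\sup_t\var(S_t)/(u+\mu t)^2$. As $\var(S_t)=O(1+t^2)$, the supremum over $t\le\sqrt u$ is $O(1/u)$. The supremum over $t>\sqrt u$ is $o(1/\log u)$ by assumption.
\end{proof}

In discrete time these results combine to the following statement.

\begin{corollary}\label{cor:driven}
Let $X_n=\int_Vf_n\,d\Lambda$, $n\in\nat$, be stationary, ergodic and not identically zero, where the L\'evy measure $\rho$ of the centered pure jump basis $\Lambda$ satisfies \textup{(R)}. Assume that the two tails of $\rho$ are bounded by constant multiples of each other, or that $\rho$ is concentrated on $(0,\infty)$ and all $f_n\ge0$. If the L\'evy measure of $X_1$ integrates $|x|^{2-\delta}\wedge|x|^{1+\delta}$ for some $\delta\in(0,1/2)$, then $S_n=X_1+\dots+X_n$ satisfies \eqref{eqn:principle} for every $\mu>0$.
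\end{corollary}

\begin{proof}
The integrability condition is \eqref{eqn:moment}, and it implies $\ev|X_1|^{1+\delta}<\infty$, so that (S) holds. Either assumption on the tails yields the balance condition of Proposition \ref{prop:sufficient}(i), and hence also $\nu(h_1>0)>0$. Now apply Lemma \ref{lem:regular} and Theorem \ref{thm:ruin}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of Corollary \ref{cor:driven} remains valid if $T$ is replaced by nonempty subsets $T_u$ depending on $u$, as long as $q_u>0$. Indeed, $m_u$ can only decrease, while \eqref{eqn:dilation} and the proof of Proposition \ref{prop:sufficient}(i) are unchanged. So the equivalence holds uniformly over all such sets of times, in particular for finite horizons.
\item The rate in Proposition \ref{prop:sufficient}(ii) cannot be relaxed. Let $S$ be the sum of a centered compound Poisson random walk with Pareto jumps of index $\alpha>2$ and an independent Gaussian process $G$ with stationary ergodic increments. Then $L_u\asymp\log u$, and the integral in \eqref{eqn:criterion} tends to $0$ uniformly in $t$. Hence \eqref{eqn:criterion} is equivalent to $\var(G_n)=o(n^2/\log n)$. For the necessity take $t=\lceil u\rceil$.
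\end{enumerate}
\end{remark}

\section{Application to Stable Processes}\label{sec:stable}

Throughout this section $1<\alpha<2$. If the process \eqref{eqn:rep} is $\alpha$-stable, then $G=0$ and its finite-dimensional L\'evy measures are homogeneous. Thus $H(\lambda)=\lambda^{-\alpha}H(1)$, and (A2) and (A3) are automatic. If $\sigma(Y_t)$ denotes the scale parameter of $Y_t$, then $\nu(|g_t|>z)=C_\alpha\sigma(Y_t)^\alpha z^{-\alpha}$ with $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. Integration gives
\begin{equation}\label{eqn:wstable}
w(b)=\frac{\alpha\,b^{1-\alpha}}{(2-\alpha)(\alpha-1)}\,\sup_{t\in T}\nu(|g_t|>1).
\end{equation}
In the symmetric case we obtain an error bound which does not depend on the index set or on the dependence structure.

\begin{theorem}\label{thm:rate}
There is $c_\alpha>0$, depending only on $\alpha$, such that every symmetric $\alpha$-stable process $Y$ on a countable set with $m=\ev\|Y\|\le c_\alpha$ satisfies
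\[(1-4m)\,H(1)\le P\Big(\sup_tY_t>1\Big)\le(1+134m)\,H(1).\]
\end{theorem}

\begin{proof}
Put $q=H(1)$. By symmetry $\nu(|g_t|>1)\le2q$ for all $t$. If $q=0$, then $Y=0$, so we assume $q>0$. For $m\le1/4$, Lemma \ref{lem:basic}(iii) gives $q\le2m$. Since $(1+z)^{-\alpha}\ge1-2z$, Proposition \ref{prop:bounds}(i) bounds the probability from below by $q(1-2m)-q^2\ge q(1-4m)$.

For the upper bound take $b=q^{1/6}$ and $x=2\log(1/q)$. Then $H(b)\le q^{2/3}$, and by \eqref{eqn:wstable} $w(b)$ is at most $q^{5/6}$ times a constant depending on $\alpha$. As $q\le2m$, the assumptions of Proposition \ref{prop:bounds}(ii) hold with $\lambda=1$ if $c_\alpha$ is small enough. The function $z\mapsto((1-z)\vee\frac14)^{-\alpha}$ is Lipschitz with constant $\alpha4^{\alpha+1}\le128$. Hence the probability is at most $q(1+128m)+3q^2\le q(1+134m)$.
\end{proof}

This removes the growth condition of \cite{mikosch:samorodnitsky:2000a}.

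\begin{corollary}\label{cor:sas}
Let $X_n=\int_Vf_n\,d\Lambda$ be a nonzero stationary ergodic sequence, where $\Lambda$ is a symmetric $\alpha$-stable random measure with control measure $\chi$. Put $k_n=f_1+\dots+f_n$. Then, for every $\mu>0$,
\[\psi(u,\mu)\sim\psi_0(u,\mu)=\frac{C_\alpha}2\int_V\bigg(\sup_{n\in\nat}\frac{(k_n^+)^\alpha}{(u+\mu n)^\alpha}+\sup_{n\in\nat}\frac{(k_n^-)^\alpha}{(u+\mu n)^\alpha}\bigg)\,d\chi.\]
For large $u$ the relative error is at most $134\,\ev\sup_n|S_n|/(u+\mu n)$. The same bound holds if $n$ is restricted to any subset of $\nat$ in both $\psi$ and $\psi_0$.
\end{corollary}

\begin{proof}
Assumption (S) holds with any $p\in(1,\alpha)$. We saw in the proof of Theorem \ref{thm:ruin} that this implies $\ev\sup_n|S_n|/(u+\mu n)\to0$. Apply Theorem \ref{thm:rate} to $S_n/(u+\mu n)$ and to its restrictions.
\end{proof}

Without symmetry the answer is different.

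\begin{corollary}\label{cor:skewed}
Let $(X_n)$ be a centered stationary ergodic $\alpha$-stable sequence with $\psi_0(1,1)>0$, and let $\sigma_n$ be the scale parameter of $S_n$. Then \eqref{eqn:principle} holds for every $\mu>0$ if and only if
\begin{equation}\label{eqn:skewed}
\lim_{u\to\infty}\;\big|\log\psi_0(u,1)\big|^{\alpha-1}\,\sup_{n\in\nat}\Big(\frac{\sigma_n}{u+n}\Big)^\alpha=0.
\end{equation}
\end{corollary}

\begin{proof}
For fixed $u$ and $\mu$ the ratio $(u+\mu n)/(1+n)$ is bounded in $n$, so homogeneity gives $\psi_0(u,\mu)>0$. The ratio $(u+\mu n)/(u+n)$ lies between $1\wedge\mu$ and $1\vee\mu$, so homogeneity also gives $\psi_0(u,\mu)\asymp\psi_0(u,1)$. By \eqref{eqn:wstable}, condition \eqref{eqn:criterion} is thus equivalent to \eqref{eqn:skewed} for each $\mu$, and Theorem \ref{thm:ruin} applies.
\end{proof}

\begin{example}[Failure of the Principle]\label{ex:failure}
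Let $F$ be a distribution on $(0,\infty)$ with tail $\overline F(\ell)\sim\ell^{-1}(\log\ell)^{-\alpha}$. It has a finite mean. Let $\Lambda$ be a centered $\alpha$-stable L\'evy basis on $\real\times(0,\infty)$ with only positive jumps and control measure $ds\,F(d\ell)$. Let $(\xi_n)$ be an independent sequence of iid symmetric $\alpha$-stable variables, and set
\[X_n=\xi_n-\int\id_{\{s\le n<s+\ell\}}\,\Lambda(ds,d\ell).\]
The pairs formed by $\xi_j$ and the restriction of $\Lambda$ to the strip $j\le s<j+1$ (shifted back by $j$) are iid, and $(X_n)$ is a factor of this sequence. Hence $(X_n)$ is a stationary mixing $\alpha$-stable sequence.

The jumps coming from $\Lambda$ are nonpositive and do not contribute to $\psi_0$. Thus $\psi_0(u,\mu)$ is a constant multiple of $\sum_n(u+\mu n)^{-\alpha}$, and $\psi_0(u,\mu)\asymp u^{1-\alpha}$ for every $\mu>0$. On the other hand, the kernel of $S_n$ equals $-n$ on $\{s\le1,\ s+\ell>n\}$. For some $c,c'>0$ and large $n$ this gives
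\[(\sigma_n/n)^\alpha\ge c\int_{n-1}^\infty\overline F(\ell)\,d\ell\ge c'(\log n)^{1-\alpha}.\]
Taking $n=\lceil u\rceil$ we see that \eqref{eqn:skewed} fails. By Theorem \ref{thm:ruin}, for every $\eps>0$ there is a drift $\mu>0$ with $\limsup_{u\to\infty}u^\eps\psi(u,\mu)=\infty$.
\end{example}

\section{Application to SupOU Processes}\label{sec:supOU}

Positive superpositions of Ornstein--Uhlenbeck processes (cf.\ \cite{barndorff:2001}) model a claim rate which jumps upwards at random times, each jump then fading at its own speed. Let $\rho$ be a nonzero L\'evy measure on $(0,\infty)$ with $\int x\,\rho(dx)<\infty$, and write $\rb(y)=\rho((y,\infty))$. Let $\pi$ be a probability measure on $(0,\infty)$ for which $\Pi(da):=a^{-1}\pi(da)$ is finite, and write $\Pi(z)=\Pi((0,z))$. With a Poisson random measure $N$ of mean measure $\nu=\rho(dx)\,\pi(da)\,ds$ we define
\[X_t=\int xe^{-a(t-s)}\id_{\{s\le t\}}\,N(dx,da,ds)\quad\mbox{and}\quad S_t=\int_0^t(X_v-\ev X_0)\,dv.\]
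By Tonelli's theorem $(S_t)$ has the form \eqref{eqn:S} with $G=0$ and
\[h_t(x,a,s)=x\int_0^te^{-a(v-s)}\id_{\{s\le v\}}\,dv.\]
Here $\psi_0$ can be computed exactly. We need the functions
\[D(z)=z-1-\log z,\quad z\ge1,\qquad\mbox{and}\qquad J(y)=\int_y^\infty\rb(x)\,dx,\quad y\ge0.\]
Note that $D$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$.

\begin{proposition}\label{prop:supOU}
For all $u,\mu>0$,
\begin{equation}\label{eqn:psi0supOU}
\psi_0(u,\mu)=\frac1\mu\int_0^\infty J\big(\mu D^{-1}(au/\mu)\big)\,\Pi(da)=\int_1^\infty\rb(\mu z)\,\Pi\big(\mu D(z)/u\big)\,dz.
\end{equation}
\end{proposition}

\begin{proof}
The maximum of $x(1-e^{-at})/a-\mu t$ over $t\ge0$ is $\mu D(x/\mu)/a$ if $x>\mu$, and it is $0$ otherwise. Fix $x$ and $a$, and put $z_0=D^{-1}(au/\mu)$. If $x/\mu\le z_0$, then no point $(x,a,s)$ crosses the line $u+\mu t$. Let $x/\mu>z_0$. A point with $s\ge0$ crosses the line if and only if $s<(D(x/\mu)-D(z_0))/a$. A point with $s<0$ acts like a jump of size $xe^{as}$ at time $0$, so it crosses the line if and only if $-s<(\log(x/\mu)-\log z_0)/a$. The two lengths add up to $(x/\mu-z_0)/a$.

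Integration with respect to $\rho(dx)\,\pi(da)$ gives the first formula. The second follows from $J(\mu z_0)/\mu=\int_{z_0}^\infty\rb(\mu z)\,dz$ by Fubini's theorem.
\end{proof}

\begin{theorem}\label{thm:supOU}
Let $(X_t)$ be the supOU process above and let $\mu>0$.
\begin{enumerate}
\item[(i)] If $\rb$ is regularly varying at $\infty$ with index $-\alpha<-1$, then $\psi(u,\mu)$ is asymptotically equivalent to \eqref{eqn:psi0supOU}, whatever the measure $\pi$ is.
\item[(ii)] Let $\Pi(\cdot)$ be regularly varying at $0$ with index $\gamma\ge0$. If $\rb(\mu)>0$ and $\int x^p\rho(dx)<\infty$ for some $p>1+\gamma$, then
\[\psi(u,\mu)\sim\mu^\gamma\,\Pi(1/u)\int_1^\infty\rb(\mu z)\,(z-1-\log z)^\gamma\,dz.\]
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\int x^{1+\delta}\rho(dx)<\infty$ for some $\delta\in(0,1/2)$. For $t\le1$ we have $0\le h_t\le h_1$, and Jensen's inequality gives
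\[\int h_1^{1+\delta}\,d\nu\le\frac{\Pi((0,\infty))}{1+\delta}\int x^{1+\delta}\rho(dx)<\infty.\]
Thus the conditions in Proposition \ref{prop:sufficient}(i) are met, and $S_1\in L^{1+\delta}$. We have $\sup_{t\le1}|S_t|\le S_1+2\,\ev X_0$, and the increments of $S$ are a factor of an iid sequence as in Example \ref{ex:failure}. So (S) holds. By Theorem \ref{thm:ruin} it remains to check that $\psi_0(u,\mu)>0$ and that $H_u(\lambda)=\psi_0(\lambda u,\lambda\mu)$ satisfies (A2) and (A3). Positivity is clear from \eqref{eqn:psi0supOU} in both cases.

In case (i) the function $J$ is positive, continuous, nonincreasing, finite at $0$ and, by Karamata's theorem, regularly varying at $\infty$. Hence it satisfies \eqref{eqn:dilationF}. Since
\[H_u(\lambda)=\frac1{\lambda\mu}\int_0^\infty J\big(\lambda\mu D^{-1}(au/\mu)\big)\,\Pi(da),\]
we obtain \eqref{eqn:dilation}, and (A2) and (A3) follow as in Lemma \ref{lem:regular}.

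In case (ii), Potter's bounds and the boundedness of $\Pi$ give a constant $c$ with $\Pi(yz)\le cz^{p-1}\Pi(y)$ for all $z\ge1$ and all small $y$. As $D(z)\le z$, we have for large $u$
\[\frac{H_u(\lambda)}{\Pi(\mu/u)}=\int_1^\infty\rb(\lambda\mu z)\,\frac{\Pi(\mu D(z)/u)}{\Pi(\mu/u)}\,dz\le c\int_0^\infty\rb(\lambda\mu z)z^{p-1}\,dz=\frac{c}{p(\lambda\mu)^p}\int x^p\rho(dx).\]
By dominated convergence the left hand side tends to $Q(\lambda)=\int_1^\infty\rb(\lambda\mu z)D(z)^\gamma\,dz$ for every $\lambda>0$. The function $Q$ is continuous, because $\rb$ has only countably many discontinuities, and $Q(1)>0$, because $\rb(\mu)>0$. The displayed bound now gives (A2) with $r=p$, and the continuity of $Q$ gives (A3). Finally, $\psi_0(u,\mu)\sim Q(1)\Pi(\mu/u)\sim Q(1)\mu^\gamma\Pi(1/u)$.
\end{proof}

\begin{remark}
Part (ii) allows exponential or bounded jumps. The slow decay of $\psi$ is then due to one jump of ordinary size with a very small rate $a$, much as long sessions cause overflow in fluid queues (cf.\ \cite{borst:zwart:2005}). If $X_0$ has finite variance, the autocorrelation of $(X_t)$ at lag $u$ is proportional to $\int e^{-au}\,\Pi(da)\sim\Gamma(1+\gamma)\Pi(1/u)$. So in (ii) the ruin probability is asymptotically a constant multiple of the autocorrelation function. For $\gamma=0$ it is slowly varying, and the law of large numbers for $(S_t)$ has no polynomial rate in $L^2$.
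\end{remark}

\section{The Point Process of Jumps Given Ruin}\label{sec:pp}

So far we have compared two numbers. Our estimates also identify the mechanism behind \eqref{eqn:principle}. Let
\[R_u=\Big\{e\in E:\ \sup_{t\in T}\,(h_t(e)-\mu t)>u\Big\},\]
and let $e_u$ be a random point with distribution $\nu(\,\cdot\cap R_u)/\psi_0(u,\mu)$, independent of $(G,N)$.

\begin{theorem}\label{thm:pp}
Suppose that the assumptions of Theorem \ref{thm:ruin} and condition \eqref{eqn:criterion} hold. Then the total variation distance between the conditional law of $(G,N)$ given $\sup_t(S_t-\mu t)>u$ and the law of $(G,N+\delta_{e_u})$ tends to $0$ as $u\to\infty$.
\end{theorem}

\begin{proof}
Let $A_u$ be the event of ruin and $A_u'=\{N(R_u)=1\}$. We have $P(A_u)\sim q_u$ by Theorem \ref{thm:ruin}, and $P(A_u')=q_ue^{-q_u}\sim q_u$. By \eqref{eqn:lower} with $\lambda=1$ and (A3), also $P(A_u\cap A_u')\sim q_u$. Hence the total variation distance between $P(\,\cdot\mid A_u)$ and $P(\,\cdot\mid A_u')$ tends to $0$. Given $A_u'$, the pair $(G,N)$ has the law of $(G,N|_{R_u^c}+\delta_{e_u})$. The latter pair coincides with $(G,N+\delta_{e_u})$ with probability $e^{-q_u}\to1$.
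\end{proof}

Given ruin, the claim process is therefore close in total variation to an unconditioned copy of itself plus the one independent function $h(e_u)$. Any limit theorem for a functional of this sum, such as the time of ruin or the time spent in deficit, carries over to the conditioned process. Our results do not give the exact asymptotics of $\psi$ when \eqref{eqn:criterion} fails, nor do they cover the case $\psi_0=0$, in which no single jump can cause ruin.

\end{document}
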